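# Lévy flights in a cone: the tail of the surviving walkers to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the tail of the probability density function (pdf) of the position of a $d$-dimensional Lévy flight of index $0<\alpha<2$, conditioned to survive in an absorbing cone. In every fat cone, the tail away from the walls is that of the jumps multiplied by $1/(1-\theta)$, where $\theta$ is the persistence exponent. We give a form of this law that is uniform up to the walls, and we compute the first corrections. For piecewise smooth cones, including polyhedral ones, we prove a complete asymptotic expansion in the powers $|y|^{-d-m-n\alpha}$ and logarithms. A cone with fractal walls shows that some regularity is needed to go beyond the first corrections.

## I. INTRODUCTION

A random walk whose steps have a power-law tail reaches distant points by a few exceptionally long jumps. After many steps it is described by a strictly stable process, or Lévy flight, of index $0<\alpha<2$. In $d$ dimensions, jumps by a vector $x$ occur at the rate

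$$\nu(x)=\frac{c(\hat x)}{|x|^{d+\alpha}},\qquad \hat x=\frac{x}{|x|}. \tag{1}$$

We assume that $c$ is smooth and positive on the unit sphere. It need not be constant or even. For $\alpha=1$ we require $\int \hat x\,c(\hat x)\,d\hat x=0$ and no drift.

The pdf of the position obeys the fractional Fokker–Planck equation $\partial_tP=\mathcal HP$. Here $\mathcal H$ is a Fourier multiplier $-\psi(k)$, where $\psi$ is homogeneous of degree $\alpha$ and, for $k\neq0$, smooth with positive real part. Off the diagonal, the kernel of $\mathcal H$ is $\nu(y-x)$. In free space the pdf of the rescaled position $y=x/t^{1/\alpha}$ behaves as $\nu(y)$ at infinity, with corrections in the powers $|y|^{-d-n\alpha}$.

An absorbing wall changes both the amplitude and the corrections. García-García, Rosso and Schehr [1] studied the pdf $R_+$ of the surviving symmetric flights on the half line. From a first-order expansion in $2-\alpha$, the Cauchy case and simulations, they conjectured that

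$$R_+(y)\simeq\frac{2c}{y^{1+\alpha}}+\frac{d_+}{y^{1+\alpha+\min(1,\alpha)}},\qquad \alpha\ne1, \tag{2}$$

with a logarithmic correction at $\alpha=1$.

The half line is now well understood through fluctuation theory. The leading amplitude was obtained by Doney and Savov [2]; see also Refs. [3,4]. Kuznetsov [5] found the Mellin transform and asymptotic series for the density of the maximum, which is related to $R_+$ by an explicit mixture formula [2]. These methods rest on the Wiener–Hopf factorization.

No such factorization is available for a general open cone $\mathcal C\subset\mathbb R^d$. We assume throughout that $\mathcal C$ is *fat*: every ball centered in $\overline{\mathcal C}$ contains a ball that lies in $\mathcal C$ and has a fixed fraction of its radius. We write $\Sigma$ for the intersection of $\mathcal C$ with the unit sphere.

The following facts were established in Refs. [6–8] for isotropic flights and in Ref. [9] for the rates (1). The survival probability decays as $t^{-\theta}$, with $0\le\theta<1$. The rescaled position of the survivors has a limiting pdf $R$, called the Yaglom limit, which vanishes outside $\mathcal C$. The functions

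$$P_t(y)=t^{-d/\alpha}R(t^{-1/\alpha}y),\qquad \Psi_t=t^{-\theta}P_t \tag{3}$$

satisfy

$$\Psi_{t+u}(y)=\int_{\mathcal C}\Psi_t(x)\,p^{\mathcal C}_u(x,y)\,dx, \tag{4}$$

where $p^{\mathcal C}$ is the propagator with absorption. Finally,

$$R(y)\asymp(1+|y|)^{-d-\alpha}\,Q(y,1). \tag{5}$$

Here $Q(y,t)$ is the survival probability of the reversed flight, with jump rate $\nu(-x)$, started at $y$. The symbol $\asymp$ means equality up to bounded factors.

To our knowledge, the estimate (5) is the most precise information available on the tail in a general cone. Starting from it and Eq. (4), we prove three results, for every $d\ge1$ and $0<\alpha<2$.

**(i) The leading tail.** As $|y|\to\infty$, uniformly in the whole cone,

$$R(y)=\nu(y)\int_0^1\frac{Q(y,v)}{(1-v)^{\theta}}\,dv\;\Big[1+O(|y|^{-\alpha/3})\Big]. \tag{6}$$

If the distance from $y$ to the walls also diverges, then $Q\to1$ and

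$$\frac{R(y)}{\nu(y)}\longrightarrow\frac1{1-\theta}. \tag{7}$$

The factor 2 in Eq. (2) is the case $\theta=1/2$.

**(ii) The first corrections.** For $\alpha\neq1$, uniformly for $\hat y$ in compact subsets of $\Sigma$,

$$R(y)=\frac{\nu(y)}{1-\theta}-\frac{\bar y\cdot\nabla\nu(y)}{1+1/\alpha-\theta}+\frac{\nu_2(y)}{(1-\theta)(2-\theta)}+o(|y|^{-d-2\alpha}). \tag{8}$$

Here $\bar y=\int yR(y)\,dy$, and the second term is omitted when $\alpha<1$. The function $\nu_2=\mathcal H\,\mathrm{Pf}\,\nu_{\mathcal C}$ is homogeneous of degree $-d-2\alpha$. It is defined through the finite part of $\nu_{\mathcal C}=\nu\,1_{\mathcal C}$:

$$\langle\mathrm{Pf}\,\nu_{\mathcal C},g\rangle=\int_{\mathcal C}(g-Tg)\,\nu\,dx, \tag{9}$$

where $Tg$ is the Taylor polynomial of $g$ at the origin of degree $\lfloor\alpha\rfloor$. For $\alpha=1$, with $\bar c=\int_\Sigma\hat x\,c(\hat x)\,d\hat x$,

$$R(y)=\frac{\nu(y)}{1-\theta}-\frac{\bar c\cdot\nabla\nu(y)\,\log|y|}{(1-\theta)(2-\theta)}+o(|y|^{-d-2}\log|y|). \tag{10}$$

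**(iii) All orders.** Call $\mathcal C$ *piecewise smooth* if every point of the sphere is the center of a smooth chart in which membership in $\Sigma$ depends only on the signs $(+,0,-)$ of finitely many linear forms. Examples are circular cones, wedges, orthants, Weyl chambers and the slit plane. Our main result is that every such cone has a complete asymptotic expansion

$$R(y)\sim\sum_{n\ge1}\sum_{m\ge0}\frac{1}{|y|^{d+m+n\alpha}}\sum_{p=0}^{p_{mn}}a_{mnp}(\hat y)\log^p|y|, \tag{11}$$

with finite $p_{mn}$ and $a_{mnp}\in C^\infty(\Sigma)$. Precisely, keeping the terms with $m+n\alpha<A$ leaves an error $O(|y|^{-d-A+\kappa})$ for every $\kappa>0$, uniformly on compact subsets of $\Sigma$. If $\Sigma$ is a smooth domain and $\alpha$ is irrational, there are no logarithms.

Section II derives these results from a short-time analysis of $\Psi_t$. Section III compares them with Ref. [1] and shows that the remainder in Eq. (8) cannot be improved by any fixed power for general fat cones. We conclude in Section IV. Three appendices contain the technical proofs.

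## II. SHORT-TIME SCHEME

By Eq. (3), the tail of $R$ is the behavior of $P_t(y)$ at $|y|=1$ as $t\to0$. A term $t^{n+m/\alpha}$ in $P_t$ corresponds to $|y|^{-d-m-n\alpha}$ in $R$. From Eq. (5) we need only the bound

$$0\le P_t(x)\le C\,t\,\nu(x). \tag{12}$$

Constants $C$ may change from line to line, and $H^s$ is the Sobolev space on $\mathbb R^d$.

### A. One long jump

A distant survivor typically waits near the vertex and then makes one long jump. The weight of a waiting time $u$ is $u^{-\theta}$, and integrating it gives $1/(1-\theta)$. This is the one-big-jump mechanism, used on the half line in Ref. [4]. We now make it quantitative in a cone.

Fix $y\in\Sigma$ and put $\rho=t^{1/3}\le1/4$. Let $X$ be the reversed flight started at $y$. Denote by $\tau$ its exit time from $\mathcal C$, and by $\sigma\le\tau$ its exit time from $\mathcal C\cap\{|x-y|<\rho\}$.

For $0<\delta<t$, Eq. (4) reads $\Psi_t(y)=\mathbb E[\Psi_\delta(X_{t-\delta});\tau>t-\delta]$. By Eq. (12), the event $\sigma>t-\delta$ contributes $O(\delta^{1-\theta})$. The strong Markov property at $\sigma$, followed by $\delta\to0$, gives

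$$\Psi_t(y)=\mathbb E\big[\Psi_{t-\sigma}(X_\sigma);\ \sigma<t,\ \sigma<\tau\big]. \tag{13}$$

Set

$$I=\int_0^t(t-u)^{-\theta}\,\mathbb P(\sigma>u)\,du\ \ge\ t^{-\theta}\,\mathbb E\min(\sigma,t).$$

Apply Dynkin's formula to $f((x-y)/\rho)$, where $f\ge0$ is smooth, vanishes at $0$ and equals $1$ outside the unit ball. By scaling,

$$\mathbb P(\sigma\le t,\ \sigma<\tau)\le C\rho^{-\alpha}\,\mathbb E\min(\sigma,t)\le C\rho^{-\alpha}t^\theta I. \tag{14}$$

By Eqs. (12) and (14), the part of Eq. (13) with $|X_\sigma|\ge1/4$ is $O(t\rho^{-\alpha}I)$. By the Ikeda–Watanabe formula for the exit jump [10], the remaining part equals

$$\mathbb E\int_0^{\min(\sigma,t)}\frac{du}{(t-u)^{\theta}}\int_{|x|<1/4}P_{t-u}(x)\,\nu(X_u-x)\,dx .$$

The inner integral is $\nu(y)[1+O(\rho+t^{1/2})]$, because

$$\int\min(1,|x|)\,P_{t-u}\,dx\le\int|x|^{\alpha/2}P_{t-u}\,dx\le Ct^{1/2}.$$

Finally, Eq. (14) shows that replacing $\sigma$ by $\tau$ in $I$ changes it by $O(t\rho^{-\alpha}I)$. All relative errors are $O(t^{1/3})$, uniformly in $y\in\Sigma$. Rescaling gives Eq. (6).

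### B. The first corrections

Let $\phi,\phi'\in C_c^\infty(\mathbb R^d\setminus\{0\})$ be cutoffs, with $\phi'=1$ near the support of $\phi$. Define

$$Sf(y)=\phi\mathcal H(1-\phi')f(y)=\langle f,g_y\rangle,\qquad g_y(x)=\phi(y)\,\nu(y-x)\,[1-\phi'(x)]. \tag{15}$$

The kernel $g_y(x)$ is smooth in both variables. In this subsection both cutoffs are supported inside $\mathcal C$. Appendix A then shows that

$$\|\phi P_t\|_{H^s}=O(t)\quad\text{for every }s. \tag{16}$$

By Eq. (4) and Dynkin's formula, $\partial_t\Psi=\mathcal H\Psi$ weakly in $\mathcal C$. Integration from $t=0$ gives the exact relation

$$\phi P_t=t\int_0^1v^{-\theta}\big[\phi\mathcal H\phi'P_{tv}+SP_{tv}\big]\,dv. \tag{17}$$

The first term in the bracket is $O(t)$ by Eq. (16). The second tends to $\phi\nu$, since $P_t$ concentrates at the origin. Thus $P_t/t\to\nu/(1-\theta)$ locally in $\mathcal C\setminus\{0\}$, with all derivatives.

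We now insert this limit back into Eq. (17). For $\alpha\ne1$, Eq. (12) and dominated convergence give

$$\langle P_t,g\rangle=\langle P_t,Tg\rangle+\frac{t}{1-\theta}\langle\mathrm{Pf}\,\nu_{\mathcal C},g\rangle+o(t), \tag{18}$$

uniformly for $g$ bounded in $C^2$. Where $\phi=1$, the bracket in Eq. (17) therefore equals

$$\nu-(tv)^{1/\alpha}\,\bar y\cdot\nabla\nu+\frac{tv}{1-\theta}\,\nu_2+o(t),$$

with the second term present only for $\alpha>1$. Integration over $v$ gives Eq. (8). The same argument applies to all derivatives in $y$.

For $\alpha=1$, Eq. (18) is replaced by

$$\langle P_t,g\rangle=g(0)+t\,\nabla g(0)\cdot\int_{|x|<1/t}xR(x)\,dx+O(t).$$

By Eqs. (7) and (12), the last integral is $[\bar c+o(1)]\log(1/t)/(1-\theta)$. Equation (17) then gives Eq. (10).

### C. All orders

Equation (17) alone cannot be iterated to all orders. Since $\mathcal H$ is nonlocal, $SP_t$ involves the depleted layer of width $t^{1/\alpha}$ along every wall, edge and corner. We therefore first expand $P_t$ as a distribution across the walls.

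For a Banach space $E$ and an integer $M\ge1$, write $F\in\mathcal A_M(E)$ if, as $t\to0$,

$$F(t)=\sum_{\rm finite}F_{mnp}\,t^{n+m/\alpha}\log^pt+O(t^{M-\kappa})\quad\text{for all }\kappa>0, \tag{19}$$

with integers $n\ge1$ and $m,p\ge0$. Write $\mathcal A^0_M$ when $n=0$ is also allowed. We use the same notation, with $t=1/\lambda$, for holomorphic functions on the half plane $\mathrm{Re}\,\lambda>1$.

Choose cutoffs $\phi_0,\phi_1,\dots$ supported in the shell $1/3<|x|<3$, with $\phi_0=1$ on $1/2\le|x|\le2$ and $\phi_{l+1}=1$ near the support of $\phi_l$. Let $S_l$ be the operator (15) for the pair $(\phi_l,\phi_{l+1})$. Let $B_l=[\phi_l,\mathcal H]$, an operator of order $\alpha-1$.

Put $\Omega=\mathcal C\cap\{1/4<|x|<4\}$. If $\Sigma$ is a smooth domain, we round off the edges of $\Omega$ outside the shell, so that $\Omega$ is smooth too.

For an open set $D$, let $H_0^{\alpha/2}(D)$ be the closure of $C_c^\infty(D)$ in $H^{\alpha/2}$. We use the standard description of the process absorbed outside $D$ [11]. For initial data $f\in L^2$, the Laplace transform of its density is the unique $w\in H^{\alpha/2}_0(D)$ with $(\lambda-\mathcal H)w=f$ in $D$. For $D=\Omega$ we write $w=Gf$.

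Two facts are proved in the appendices.

*The vertex (Appendix B).* If $\phi_0P_t\in\mathcal A_M(H^{-s})$ for some $s$, then $SP_t\in\mathcal A_M^0(H^{s'})$ for every $s'$ and every operator of the form (15).

*The walls (Appendix C).* For every $M$ there is an $s$ such that all products $K_l=GB_0G\cdots B_{l-1}G$, including $K_0=G$, belong to $\mathcal A_M$ as operators from $H^s$ to $H^{-s}$. Moreover, $GB_0\cdots GB_{L-1}$ has norm $O(|\lambda|^{-L/2})$ on $L^2$.

To combine them, let $U=\int_0^\infty e^{-\lambda t}\Psi_t\,dt$, and define $U_\delta$ likewise with $\Psi_{t+\delta}$. Since $\Psi_\delta\in L^2$, we have $U_\delta\in H^{\alpha/2}_0(\mathcal C)$ and $(\lambda-\mathcal H)U_\delta=\Psi_\delta$ in $\mathcal C$. Multiplication by $\phi_l$ gives

$$\phi_lU_\delta=G\big(\phi_l\Psi_\delta+B_l\phi_{l+1}U_\delta+S_lU_\delta\big). \tag{20}$$

As $\delta\to0$ we have $U_\delta\to U$ in $L^1$. By Eq. (12), we also have $\phi_l\Psi_\delta\to0$ and $\phi_{l+1}U_\delta\to\phi_{l+1}U$ in $L^2$. Since $B_l$ maps $L^2$ to $H^{-\alpha/2}$, we may pass to the limit. Iterating,

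$$\phi_0U=\sum_{l<L}K_lS_lU+GB_0\cdots GB_{L-1}\,\phi_LU. \tag{21}$$

The last term is $O(|\lambda|^{-L/2})$, because $\phi_LU$ is bounded in $L^2$ on $\mathrm{Re}\,\lambda>1$. Let $\check K_l$ be the inverse Laplace transform of $K_l$. For $L>2$ we obtain

$$\phi_0P_t=\sum_{l<L}t\int_0^1v^{-\theta}\,\check K_l(t-tv)\,S_lP_{tv}\,dv+O(t^{L/2-1}). \tag{22}$$

We now show by induction that, for every $M$, $\phi_0P_t\in\mathcal A_M(H^{-s})$ for some $s$. The case $M=1$ follows from Eq. (12).

Suppose the statement holds for $M$. The vertex statement gives $S_lP_t\in\mathcal A^0_M$ in every Sobolev space. The wall statement at level $M+1$ gives $\check K_l\in\mathcal A^0_M$, by rule (c) of Appendix B. Equation (22) with $L=2M+4$, and rule (d), then give the statement for $M+1$.

In particular $SP_t\in\mathcal A^0_M(H^s)$ for all $M$ and $s$. Return to Eq. (17), with cutoffs supported inside the cone. If $\phi'P_t\in\mathcal A_M(H^s)$ for all $s$, it gives $\phi P_t\in\mathcal A_{M+1}(H^s)$ for all $s$. This second induction starts from Eq. (16). Sobolev embedding and Eq. (3) now prove Eq. (11).

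If $\Sigma$ is a smooth domain and $\alpha$ is irrational, the appendices show that none of these steps creates a logarithm. Writing $P_t\sim\sum t^{n+m/\alpha}P_{mn}$, Eq. (17) then gives, inside the cone,

$$(n+m/\alpha-\theta)\,P_{mn}=\mathcal HP_{m,n-1},\qquad n\ge1. \tag{23}$$

Here $P_{m0}$ is a combination of derivatives of order $m$ of the delta function at the vertex. On the right, $P_{m,n-1}$ is the full distribution on $\overline{\mathcal C}$, including any part carried by the walls.

## III. EXAMPLES

### A. The half line and other explicit cases

For the symmetric flight on the half line, $\theta=1/2$. When $\alpha>1$, Eq. (8) gives Eq. (2) with

$$d_+=\frac{2\alpha(1+\alpha)}{2+\alpha}\,c\,\bar y. \tag{24}$$

As a check, put $\alpha=2-\epsilon$ and $\psi=|k|^\alpha$, so that $c\simeq\epsilon$. Inserting the Brownian mean $\bar y=\sqrt\pi$ gives $3\sqrt\pi\,\epsilon$, the coefficient of $y^{-4}$ found in Ref. [1]. For $\alpha=1$ and $c=1/\pi$, Eq. (10) gives the correction $8\log y/(3\pi^2y^3)$, which also agrees with Ref. [1].

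For $\alpha<1$, the Fourier transform of $\mathrm{Pf}\,\nu_{\mathcal C}$ is $c\,\Gamma(-\alpha)(-ik)^\alpha$, and $-\psi(k)=c\,\Gamma(-\alpha)[(-ik)^\alpha+(ik)^\alpha]$. Inverting their product on $y>0$ gives

$$d_+=-\frac{4\pi c^2}{3}\,\frac{\Gamma(1+2\alpha)}{\Gamma(1+\alpha)^2}\,\frac{1+2\cos\pi\alpha}{\sin\pi\alpha}. \tag{25}$$

This amplitude vanishes at $\alpha=2/3$. These one-dimensional coefficients can also be extracted from Ref. [5], and we give them only for comparison.

In higher dimensions, Eq. (7) turns each known persistence exponent into a tail amplitude. For isotropic flights, the exponents listed in Ref. [8] give the factor $2$ in a half space. For $\alpha>1$ they give $2\alpha/(1+\alpha)$ in the plane slit along a ray.

### B. Fractal walls

Fractal walls are known to change the short-time loss of mass of a stable process [12]. Here they produce a new exponent in the tail.

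Take an isotropic flight in the plane, with $\alpha\neq1$, and let $0<\eta<\min(\alpha/3,\lceil\alpha\rceil-\alpha)$. We construct a fat cone and a ray along which the remainder in Eq. (8) is negative and of exact order $|y|^{-2-2\alpha-\eta}$.

On an arc of the unit circle, build the symmetric self-similar Cantor set of dimension $1-\eta$. Let $\Sigma$ be the union of its gaps of even generation. Both the cone and its exterior are fat.

Write $\delta(x)$ for the distance to the walls, and put $h=t^{1/\alpha}$. Consider a disk of radius $\rho\in[h,1]$ centered at a wall point of norm comparable to $1$. By self-similarity, the points of $\mathcal C$ in this disk with $\delta(x)<h$ have area $\asymp\rho^2(h/\rho)^\eta$.

Equations (6) and (12) give

$$\Delta_t:=\frac{\nu_{\mathcal C}}{1-\theta}-\frac{P_t}{t}=\nu_{\mathcal C}\Big[q_t+O\big(\min\{1,(h/|x|)^{\alpha/3}\}\big)\Big], \tag{26}$$

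where $q_t(x)=\int_0^1(1-v)^{-\theta}[1-Q(x,tv)]\,dv$.

Dynkin's formula gives $q_t\le C\min\{1,(h/\delta)^\alpha\}$. When $\delta(x)<h$, the exterior contains a disk of radius comparable to $h$ within distance $2h$ of $x$. Hence $q_t(x)$ is then bounded below by a positive constant. Summing the upper bound over dyadic values of $\delta$ yields

$$\int_{\rho<|x|<2\rho}|\Delta_t|\,dx\le C\rho^{-\alpha}(h/\rho)^\eta\qquad\text{for all }\rho>0. \tag{27}$$

Fix $y\in\Sigma$. Take $\phi(y)=1$, and take $0\le\phi'\le1$ supported within distance $\delta(y)/2$ of $y$. By Eq. (17), the remainder of $P_t(y)$ is exactly

$$-t^2\int_0^1v^{1-\theta}\big[\mathcal H\phi'\Delta_{tv}(y)+\langle\Delta_{tv},g_y-Tg_y\rangle\big]\,dv. \tag{28}$$

Section II B gives $\mathcal H\phi'\Delta_t(y)=O(h^{\min(1,\alpha)})=o(h^\eta)$. In $\langle\Delta_t,g_y-Tg_y\rangle$, Eq. (27) bounds the region $|x-y|>1/2$ by $Ch^\eta$, with $C$ independent of $y$. It bounds the contribution of $Tg_y$ from $|x-y|\le1/2$ in the same way.

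What remains is $\int_{|x-y|\le1/2}g_y\,\nu_{\mathcal C}\,q_t\,dx+o(h^\eta)$. The integrand is nonnegative and the integral is $O(h^\eta)$. Restrict it to the disk of radius $\delta(y)/2$ around the wall point nearest to $y$. For small $h$ this gives the lower bound $C^{-1}\delta(y)^{-\alpha-\eta}h^\eta$.

If $y$ is chosen close enough to the walls, this term dominates the others. The expression (28) is then $\asymp-t^{2+\eta/\alpha}$, as claimed. Since $\eta$ ranges over an interval that reaches down to $0$, the remainder in Eq. (8) admits no fixed power improvement, and Eq. (11) fails for some fat cones.

## IV. CONCLUSION

We have extended the half-line law of Ref. [1] to fat cones in any dimension and to asymmetric flights. The leading amplitude depends on the geometry only through the persistence exponent. The change in the subleading correction at $\alpha=1$ comes from a competition between the mean displacement before the long jump and a second long jump. For piecewise smooth cones, the exponents $m+n\alpha$ describe the tail to all orders.

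We do not claim that the series (11) converges, and we have not evaluated the wall contributions to its higher coefficients. Flights with independent components, such as vicious Lévy walkers, have a singular jump measure and lie outside assumption (1).

## APPENDIX A: SMOOTHNESS INSIDE THE CONE

Equation (16) holds for $s=0$ by Eq. (12). Suppose it holds for some $s$ and all cutoffs supported in $\mathcal C\setminus\{0\}$. On the whole space,

$$(\partial_t-\mathcal H)\phi\Psi=[\phi,\mathcal H]\phi'\Psi+S\Psi,$$

and $\phi\Psi_t\to0$ in $L^2$ as $t\to0$.

The commutator maps $H^s$ to $H^{s+1-\alpha}$, and $S$ maps $L^1$ to every Sobolev space. With $b=\max(0,\alpha-1/2)$, the free evolution $e^{t\mathcal H}$ gains $b$ derivatives with norm $O(t^{-b/\alpha})$. Duhamel's formula therefore gives, for $t\le1$,

$$\|\phi\Psi_t\|_{H^{s+1/2}}\le C\int_0^t\big[(t-u)^{-b/\alpha}u^{1-\theta}+u^{-\theta}\big]\,du\le Ct^{1-\theta}.$$

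Induction proves Eq. (16).

## APPENDIX B: OPERATIONS ON EXPANSIONS, AND THE VERTEX

We use four elementary rules for the classes (19).

**(a)** Let $\mu$ be an exponent allowed in $\mathcal A_M$. If $(t\partial_t-\mu)F\in\mathcal A_M$, then $F\in\mathcal A_M$. The same holds for $\mathcal A_M^0$. The only new power is $t^\mu$, and a new logarithm arises only if this power was already present.

To see this, integrate the derivative of $t^{-\mu}F$. The finite sum is integrated explicitly. The remainder is integrated from $t=0$ if $\mu<M$, and from a fixed point otherwise. In the variable $\lambda$, the corresponding paths are a horizontal half line and a segment.

**(b)** A product of two elements of $\mathcal A_M$ lies in $\mathcal A_{M+1}$ and contains only terms with $n\ge2$.

**(c)** A function of $\lambda$ in $\mathcal A_{M+1}$ is the Laplace transform of a function of $t$ in $\mathcal A^0_M$. The finite sum is inverted explicitly. A remainder $O(|\lambda|^{-\mu})$ with $\mu>1$ becomes $O(t^{\mu-1})$, by inversion on the line $\mathrm{Re}\,\lambda=1/t$.

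**(d)** If $F_1,F_2\in\mathcal A^0_M$, then $t\int_0^1v^{-\theta}F_1(t-tv)F_2(tv)\,dv\in\mathcal A_{M+1}$. This follows by termwise integration, since $\theta<1$.

Rules (b)–(d) create no logarithms.

The vertex statement is a moment expansion of the kind treated in Ref. [13]. Suppose $\phi_0P_t\in\mathcal A_M(H^{-s})$ with $s\ge0$, and fix an integer $L>\max(s,\alpha M)$. We show that $P_t$ belongs to $\mathcal A_M^0$ as a functional for the norm

$$\|g\|=\max_{|\gamma|\le L}\sup_x\,(1+|x|)^{|\gamma|}|\partial^\gamma g(x)|.$$

This suffices, because the map $y\mapsto g_y$ in Eq. (15) is compactly supported and smooth for this norm.

Let $\omega$ be a cutoff equal to $1$ on $|x|\le1$ and supported in $|x|\le2$. Write $g$ as $\omega$ times its Taylor polynomial of degree $L-1$, plus a remainder $\tilde g$. For $j\in\mathbb Z$ put

$$g_j(x)=[\omega(x)-\omega(2x)]\,\tilde g(2^jx).$$

These functions are supported where $\phi_0=1$. By scaling,

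$$\langle P_t,\tilde g\rangle=\sum_{j\in\mathbb Z}\langle P_{2^{-j\alpha}t},g_j\rangle,\qquad\|g_j\|_{H^s}\le C\min(1,2^{jL})\,\|g\|. \tag{B1}$$

In the expansion of $\phi_0P_t$, keep only the exponents below $M$. For small $\kappa$ the remainder bound $Ct^{M-\kappa}$ then holds for all $t>0$, since $\phi_0P_t$ is bounded in $L^2$ for $t\ge1$. We may thus insert the expansion into every term of Eq. (B1). All resulting sums converge, because

$$\sum_j2^{-j\alpha\mu}|j|^p\min(1,2^{jL})<\infty\qquad\text{for }0<\mu\le M.$$

Hence $\langle P_t,\tilde g\rangle\in\mathcal A_M$, uniformly for $\|g\|\le1$.

For the Taylor terms, scaling gives

$$(\alpha t\partial_t-|\gamma|)\langle P_t,\omega x^\gamma\rangle=\langle P_t,x^\gamma\,x\cdot\nabla\omega\rangle\in\mathcal A_M.$$

Rule (a) completes the proof. For irrational $\alpha$, the new exponent $|\gamma|/\alpha$ differs from every $n+m/\alpha$ with $n\ge1$, so no logarithm is created.

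## APPENDIX C: WALLS, EDGES AND CORNERS

We commute the resolvent with vector fields tangent to the walls, and detect expansions by applying Euler operators. Both devices come from the theory of conormal distributions [14,15]. From that theory we use only the symbol calculus and the Sobolev continuity of pseudodifferential operators.

Let $\mathcal P^a$ be the classical pseudodifferential operators of order $a$ with compactly supported kernels. The resolvent $G$ sees its argument only in $\Omega$, and it produces functions supported in $\overline\Omega$. We may therefore cut off $\mathcal H$ on both sides, away from $\overline\Omega$, and regard it as an element of $\mathcal P^\alpha$.

Let $\mathcal K_J$ be the span of all products

$$K=GB_1G\cdots B_lG,\qquad B_i\in\mathcal P^{\alpha-j_i},\qquad\sum_ij_i=J, \tag{C1}$$

with integers $l,j_i\ge0$ and arbitrary $\lambda$-independent factors $B_i$. Then $\mathcal K_{J+1}\subset\mathcal K_J$. We prove the following statement.

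*For every $M$ there is an $s$, independent of $K$, such that every $K\in\mathcal K_0$ lies in $\mathcal A_M$ as an operator from $H^s$ to $H^{-s}$.*

### 1. Bounds and commutators

Define $\|f\|_\pm^2=\int(|\lambda|+|k|^\alpha)^{\pm1}|\tilde f(k)|^2dk$, where $\tilde f$ is the Fourier transform. The values of $\psi$ lie in a sector of half-angle less than $\pi/2$. The Lax–Milgram lemma thus gives $\|Gf\|_+\le C\|f\|_-$, uniformly for $\mathrm{Re}\,\lambda>1$.

For $B\in\mathcal P^\alpha$ we have $\|Bw\|_-\le C\|w\|_+$. For $B\in\mathcal P^{\alpha-1}$ this bound gains a factor $|\lambda|^{-1/2}$, because

$$(1+|k|)^{\max(\alpha-1,0)}\le C|\lambda|^{-1/2}(|\lambda|+|k|^\alpha).$$

Passing from $L^2$ to $\|\cdot\|_-$, or from $\|\cdot\|_+$ to $L^2$, also gains $|\lambda|^{-1/2}$. If $q$ of the $j_i$ are nonzero, it follows that

$$\|K\|_{L^2\to L^2}\le C|\lambda|^{-1-q/2}. \tag{C2}$$

This proves the statement for $M=1$. Since $\|Bf\|_-\le C\|f\|_{L^2}$ for $B\in\mathcal P^{\alpha-1}$, the same estimates give the bound $O(|\lambda|^{-L/2})$ used in Eq. (21).

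Let $W$ be either a smooth function or a smooth real vector field whose flow preserves $\Omega$, in both cases with compact support. Then

$$[W,G]=G[W,\mathcal H]G. \tag{C3}$$

For a function this follows from the definition of $G$. For a vector field, let $T_u$ be composition with its flow. The definition of $G$ gives $T_uG=GT_u+G[T_u,\mathcal H]G$, and

$$[T_u,\mathcal H]=\int_0^uT_v[W,\mathcal H]T_{u-v}\,dv.$$

Now differentiate at $u=0$, using $[W,\mathcal H]\in\mathcal P^\alpha$. This proves Eq. (C3) on every $f$ with $f,Wf\in H^{-\alpha/2}$, and shows that $WGf\in H^{\alpha/2}$. Starting from a smooth $f$, we can therefore use Eq. (C3) successively at each factor of a product (C1).

Moving such a vector field through a product generates commutator terms with the same $J$. Moving a function generates commutator terms with $J+1$.

### 2. The induction

Assume the statement for $M$, with an integer $s$. Call a family of operators *good* if all its members lie in $\mathcal A_{M+1}$ from $H^{s'}$ to $H^{-s'}$, for one $s'$. Goodness is preserved by sums, and by composition with differential operators of bounded order with $C_c^\infty$ coefficients. We show that $\mathcal K_J$ is good by downward induction on $J$.

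**Large $J$.** Let $J\ge J_0=2M(2s+2)$. If at least $2M$ of the $j_i$ are nonzero, Eq. (C2) suffices. Otherwise some $j_i\ge2s+2$, so that $B_i$ maps $H^{-s}$ to $H^s$. The products to the left and right of $B_i$ lie in $\mathcal A_M$, and rule (b) applies.

**Localization.** Suppose that $\mathcal K_{J+1}$ is good. The functions $b\in C_c^\infty$ for which $\mathcal K_Jb$ is good form an ideal $\mathcal I$. It suffices to find, for each $x_0\in\overline\Omega$, an element of $\mathcal I$ that does not vanish at $x_0$. By compactness, $\mathcal I$ then contains a function $b$ equal to $1$ near $\overline\Omega$, and $Kb=K$.

Take a chart centered at $x_0$ in which $\Omega$ is determined by the signs of linear forms $\ell_i$. The truncation at $|x|=1/4$ or $4$ adds at most one form. Let $\chi$ be a cutoff in the chart with $\chi(x_0)\ne0$.

A *flat* $Y$ is an intersection of some of the hyperplanes $\ell_i=0$. The whole space counts as a flat. Put

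$$\pi_Y=\prod_{i:\ \ell_i|_Y\ne0}\ell_i,\qquad\zeta_Y=\chi\,\pi_Y .$$

We prove, by induction on the codimension $r$ of $Y$, that some power of $\zeta_Y$ lies in $\mathcal I$. The smallest flat has $\zeta_Y=\chi$, so this will finish the proof.

**Codimension zero.** Let $b=\zeta_Y^{s+3}$, which vanishes to order $s+3$ on all the hyperplanes. Then $b_+=1_\Omega b$ is of class $C^{s+2}$, and multiplication by it maps $H^{s+2}$ into $H^{s+2}\cap H_0^{\alpha/2}(\Omega)$. Consequently

$$Gb=\lambda^{-1}\big(b_++G\mathcal Hb_+\big). \tag{C4}$$

Apply this to the last factor of $K$. Both $B_lb_+$ and $\mathcal Hb_+$ map $H^{s+2}$ to $H^s$. The statement for $M$, with the extra factor $\lambda^{-1}$, shows that $Kb$ is good. When $K=G$, the first term is simply $\lambda^{-1}b_+$.

**Positive codimension.** Choose linear coordinates $(x',z)$ in the chart such that $Y=\{z=0\}$, with $z\in\mathbb R^r$. Write $\zeta=\zeta_Y$, and cut off the coordinates $z_j$ away from the support of $\chi$.

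Suppose that $z_j\pi_Y$ is nonzero at a complex point. The forms $\ell_i$ that vanish at this point then define a flat $Y'\supsetneq Y$, and $\pi_{Y'}$ is nonzero there. By Hilbert's Nullstellensatz, a power of $z_j\pi_Y$ thus lies in the ideal generated by any prescribed powers of the $\pi_{Y'}$ with $Y'\supsetneq Y$.

By the induction on $r$, a power of each $z_j\zeta$ therefore lies in $\mathcal I$. Hence there are $N$ and $q$ such that

$$\zeta^Nz^\gamma\in\mathcal I\quad\text{for all }|\gamma|=q. \tag{C5}$$

It remains to lower $q$ to zero.

The vector fields $V=\zeta\,z\cdot\partial_z$ and $W_i=\zeta\,\partial_{x'_i}$ are tangent to all the hyperplanes, so their flows preserve $\Omega$. Let $B\in\mathcal P^a$ have principal symbol $\beta$. At $z=0$, the principal symbol of $[V,B]$ is

$$-\zeta\,k_z\cdot\partial_{k_z}\beta=-a\,\zeta\beta+\zeta\,k'\cdot\partial_{k'}\beta,$$

by homogeneity of $\beta$. Taylor's formula in $z$ gives

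$$[V,B]=-aB\zeta+\sum_jB^{(j)}z_j+\sum_iB'_iW_i+B'_0, \tag{C6}$$

with $B^{(j)}\in\mathcal P^a$ and $B_i',B_0'\in\mathcal P^{a-1}$.

Apply Eqs. (C3) and (C6) to each factor of $K$, and move $\zeta$, $z_j$ and $W_i$ to the right. Each of the $l+1$ resolvents contributes the main term $-\alpha G\mathcal HG=\alpha(\lambda\partial_\lambda+1)G$. Each $B_i$ contributes $-(\alpha-j_i)B_i$. Summing,

$$[V,K]=(\alpha\lambda\partial_\lambda+\alpha+J)K\zeta+\sum_jK^{(j)}z_j+\sum_iK_i'W_i+K_0', \tag{C7}$$

with $K^{(j)}\in\mathcal K_J$ and $K_i',K_0'\in\mathcal K_{J+1}$.

Compose Eq. (C7) on the right with $b=\zeta^Nz^\gamma$, and use the operator identities

$$V=-r\zeta+\sum_j\zeta\,\partial_{z_j}\circ z_j,\qquad W_i\circ b=b\,\big(W_i+N(\partial_{x_i'}\zeta)\big),$$

$$V\circ b=|\gamma|\,\zeta b+\sum_jz_jb\,\big(\zeta\,\partial_{z_j}+N(\partial_{z_j}\zeta)\big).$$

In $VKb$, move the functions $\zeta$ and $z_j$ adjacent to $K$ through it. The result is the Euler equation

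$$\big(\alpha\lambda\partial_\lambda+\alpha+J+r+|\gamma|\big)K\zeta b=\sum D\,K''z_jb\,D'+\sum D\,K'b\,D'. \tag{C8}$$

The sums are finite, with $K''\in\mathcal K_J$ and $K'\in\mathcal K_{J+1}$. The $D,D'$ are $\lambda$-independent differential operators of order at most one.

Take $|\gamma|=q-1$. The first sum is good by Eq. (C5), and the second because $\mathcal K_{J+1}$ is good. Rule (a), with $\mu=1+(J+r+|\gamma|)/\alpha$, shows that $K\zeta b$ is good. Thus Eq. (C5) holds with $(N+1,q-1)$.

After $q$ steps, a power of $\zeta$ lies in $\mathcal I$. This closes the inductions on $r$, $J$ and $M$. Passing from $M$ to $M+1$ took finitely many steps, each costing a number of derivatives independent of $K$. The new Sobolev index is therefore independent of $K$, as required.

### 3. Absence of logarithms

Let $\Omega$ be smooth and $\alpha$ irrational, and suppose that the expansions at level $M$ contain no logarithms. The steps "large $J$" and "codimension zero" then produce no logarithms at level $M+1$. Moreover, they produce only terms with $n\ge2$ or $(m,n)=(0,1)$. This settles the interior charts.

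A boundary chart has a single form $z$, so that $r=1$ and $\zeta=\chi$. For $K\in\mathcal K_0$, applying Eq. (C8) $N$ times gives

$$\prod_{i=1}^N(\alpha\lambda\partial_\lambda+\alpha+i)\;K\chi^{2N}=\sum D\,K'\chi^Nz^\gamma D',\qquad K'\in\mathcal K_{N-\gamma},$$

where $D,D'$ now have order at most $N$.

Take $N=J_0+s+3$. Every term on the right has $N-\gamma\ge J_0$ or $\gamma\ge s+3$, so it is covered by one of the two steps just mentioned. Since $\alpha$ is irrational, the exponents $1+i/\alpha$ differ from all exponents on the right, and they are mutually distinct. Rule (a) therefore creates no logarithms.
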